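\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\gQ}{{\mathfrak Q}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Tor}{\ensuremath{(\mathrm{Tor}_k)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

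\begin{document}

\title{Counting Solvable Extensions by Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a number field $k$ and a transitive group $G$, Malle predicts that there
are $X^{1/a(G)+o(1)}$ extensions of $k$ with group $G$ and discriminant of norm
at most $X$. We prove that for solvable groups this prediction is equivalent to
the $\ell$-torsion conjecture for class groups of solvable extensions; the new
part is the lower bound. Without any hypothesis, we obtain the predicted
exponent for extensions with given resolvent and nilpotent kernel, and the
lower bound $X^{1/a(G)-\eps}$ for all metacyclic groups and all solvable groups
with abelian Sylow subgroups.
\end{abstract}

\section{Introduction and Statement of Results}

\subsection{Introduction}

Let $k$ be a number field and let $G\ne1$ be a transitive subgroup of $S_d$. We
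denote by $N(k,G,X)$ the number of extensions of $k$ of degree $d$, inside a
fixed algebraic closure, whose Galois closure has group $G$ as a permutation
group and whose relative discriminant has norm at most $X$. The index $\ind(g)$
of a permutation $g$ is $d$ minus its number of cycles, and for a subgroup
$M\ne1$ of $G$ we set
$$a(M)=\min\{\ind(g),\ g\in M,\ g\ne1\}\;.$$
The weak form of Malle's conjecture \cite{Mal} states that
$$X^{1/a(G)}\ll N(k,G,X)\ll_\eps X^{1/a(G)+\eps}\;.$$

When $G$ is solvable, the upper bound is governed by the following case of the
$\ell$-torsion conjecture.
\begin{quote}
\Tor\quad For every prime $p$ and every $\eps>0$ we have
$|Cl(K)[p]|\ll|d(K)|^{\eps}$ as $K$ ranges over the extensions of $k$ of any
fixed degree with solvable Galois closure.
\end{quote}
Here $d(K)$ is the absolute discriminant. Alberts \cite{Alb1} proved that \Tor\
implies the upper bound for all solvable groups, and Kl\"uners and Wang
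(Corollary 1.4 of \cite{KlWa}) proved that these two statements are equivalent.

The subject of this paper is the lower bound. It is known for abelian groups
\cite{Wri}, for nilpotent groups in their regular representation \cite{KlMa},
for dihedral groups of order twice an odd prime \cite{Klu}, and for solvable
groups in which an abelian normal subgroup contains an element of index $a(G)$
\cite{Alb2}. It is also known when an asymptotic formula is available, for
which we refer to \cite{KoPa}, \cite{ALWW} and \cite{AlBu}. For a general
solvable group it does not seem to have been deduced from any standard
hypothesis. The difficulty is that the elements of index $a(G)$ may generate
$G$. In that case no subfield can be kept fixed, and the whole tower has to be
rebuilt for each set of ramified primes, with almost no additional
ramification.

We will also consider the problem in which a resolvent is given. Set
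$\Gamma=\Gal(\ov k/k)$, and for a homomorphism $\varphi:\Gamma\to G$ let
$D(\varphi)$ be the norm of the discriminant of the associated \'etale algebra
of degree $d$. Let $M$ be a normal subgroup of $G$ and let
$\varphi_0:\Gamma\to G$ be a homomorphism which is surjective modulo $M$. We
set
$$N(\varphi_0,M,X)=|\{\varphi:\Gamma\to G\text{ surjective},\
\varphi\equiv\varphi_0\bmod M,\ D(\varphi)\le X\}|\;.$$
The twisted Malle conjecture of Alberts \cite{Alb2} predicts that this grows
with exponent $1/a(M)$. An asymptotic formula is due to Cohen and Morra
\cite{CoMo} for $G=S_3$ and $M=C_3$, and to Alberts and O'Dorney \cite{AlOD} for
all abelian $M$. For nonabelian $M$ there are the families of \cite{ALWW},
\cite{AlBu} and \cite{Cho}, which are reduced to untwisted or to abelian
problems, and the case treated in \cite{AGMST}, where $M$ is dihedral of order
$8$ and the resolvent is ${\mathbb Q}(i)$.

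\subsection{Statement of Results}

\begin{theorem}\label{thA} For any number field $k$ the following are
equivalent.
\begin{enumerate}
\item The hypothesis \Tor\ holds.
\item We have $N(k,G,X)\ll_\eps X^{1/a(G)+\eps}$ for every solvable transitive
group $G\ne1$.
\item We have $N(k,G,X)=X^{1/a(G)+o(1)}$ for every solvable transitive group
$G\ne1$.
\end{enumerate}
\end{theorem}

In particular, for the class of solvable groups the upper bound implies the
lower bound, up to a factor $X^\eps$. The next two theorems assume no
conjecture.

\begin{theorem}\label{thB} Let $G$ be any transitive group, let $M\ne1$ be a
nilpotent normal subgroup, and let $\varphi_0:\Gamma\to G$ be surjective modulo
$M$. Then
$$N(\varphi_0,M,X)=X^{1/a(M)+o(1)}\;.$$
\end{theorem}

\begin{theorem}\label{thC} Let $G\ne1$ be a solvable transitive group. We have
$N(k,G,X)\gg_\eps X^{1/a(G)-\eps}$ for large $X$ in each of the following
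cases.
\begin{enumerate}
\item The Sylow subgroups of $G$ are abelian (for instance, $|G|$ is cubefree).
\item The group $G$ has a cyclic normal subgroup with nilpotent quotient (for
instance, $G$ is metacyclic).
\item The Fitting subgroup of $G$ contains an element of index $a(G)$.
\end{enumerate}
\end{theorem}

Two limitations should be noted. Our results concern the exponent only: we do
not remove the $\eps$ from the lower bounds. Moreover, for an arbitrary
solvable group the lower bound remains conditional on \Tor.

\subsection{Comparison with the Existence Theorems}

By a theorem of Shafarevich (see Chapter IX of \cite{NSW}), every solvable group
is a Galois group over $k$, and Demeio \cite{Dem} has shown that one can
prescribe the completions at finitely many primes not dividing its order. Both
proofs add auxiliary ramified primes whose size is not controlled, so they do
not give the above bounds.

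We prescribe the ramification at $n$ primes of norm at most $Z$, but we accept
failure at $\eps n$ of them. We show that this needs a number of auxiliary
primes which is \emph{independent of $n$}, and that these can also be taken of
norm at most $Z$. For large $n$, both the failures and the auxiliary primes
have a negligible effect on the exponent.

Several ingredients are adapted from earlier work. Killing an obstruction by
passing from a large $p$-group to a quotient is Shafarevich's shrinking; in
Lemma \ref{shrink} we give a version which preserves almost all the local
conditions. Lemma \ref{kummer} is the pigeonhole argument of Shafarevich and
Neukirch (see \cite{NSW}, Chapter IX), which we prove again because we need to
know the fields in which the Chebotarev theorem is applied. As in \cite{CoMo},
we use Kummer theory over the resolvent and detect the resulting ideal class
conditions by characters. Chebotarev theorems for almost all fields go back to
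\cite{PTW}, and our large sieve argument follows Lemke Oliver and Smith
\cite{LeSm}. Finally, Lemma \ref{selmer} extends the use of split auxiliary
primes made in \cite{Klu} for dihedral groups.

\section{Galois Theory}

For each place $v$ of $k$ we fix a decomposition group
$\Gamma_v\subset\Gamma$, with inertia group $I_v$, and we write $\N$ for the
absolute norm. All homomorphisms and cochains are continuous. Recall that if
$v\nmid|G|$ is finite and $\varphi(I_v)=\langle g\rangle$, the exponent of $v$
in the discriminant of $\varphi$ is $\ind(g)$. At the other primes this
exponent is bounded in terms of $k$ and $G$.

\begin{definition} A \emph{tower} consists of finite groups $G_0,\dots,G_r$,
with $G_i=P_i\rtimes G_{i-1}$ for a $p_i$-group $P_i$, of a surjection
$\varphi_0:\Gamma\to G_0$, and of an element $g_r\in G_r$ whose images
$g_i\in G_i$ satisfy $g_0=1$. The tower \emph{covers} a pair $(G,g)$ if there
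is a surjection $\psi:G_r\to G$ with $\psi(g_r)=g$.
\end{definition}

We will be able to handle the $i$th step of a tower in three cases, which will
always be numbered as follows.
\begin{enumerate}
\item The kernel of $G_{i-1}\to G_0$ acts trivially on $P_i$.
\item We have $G_0=1$, and \Tor\ holds.
\item The group $P_i$ is abelian, the $G_{i-1}$-module $P_i/P_i^{p_i}$ is
irreducible, and $g_i=(1,g_{i-1})$ has order prime to $p_i$.
\end{enumerate}
The tower is \emph{admissible} if for some $s$ the steps $i\le s$ are in case
(1) or (2), and the steps $i>s$ are in case (3).

We denote by $\Phi(G)$ the Frattini subgroup. By a theorem of Gasch\"utz (see
\cite{Hup}, III.3.5), a normal subgroup of $G$ whose image in $G/\Phi(G)$ is
nilpotent is itself nilpotent.

\begin{lemma}\label{frattini} A solvable normal subgroup $U$ of $G$ with
$U\not\subset\Phi(G)$ contains, for some $p$, a normal $p$-subgroup $P$ of $G$
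with $P\not\subset\Phi(G)$.\end{lemma}

\begin{proof} Let $V/(U\cap\Phi(G))$ be a minimal normal subgroup of
$G/(U\cap\Phi(G))$ with $V\subset U$. It is abelian, so $V$ is nilpotent, and
one of the Sylow subgroups of $V$ has the required property.\end{proof}

\begin{proposition}\label{towers}
\begin{enumerate}
\item If \Tor\ holds, every pair $(G,g)$ with $G$ solvable is covered by an
admissible tower.
\item With the notation of Theorem \ref{thB}, let $g\in M$. Then $(G,g)$ is
covered by an admissible tower with $G_0=\varphi_0(\Gamma)$, in such a way that
$\psi\varphi\equiv\varphi_0\bmod M$ for every lift $\varphi:\Gamma\to G_r$ of
$\varphi_0$.
\end{enumerate}
\end{proposition}

\begin{proof} For (1), we construct by induction on $|G|$ a tower all of whose
steps are in case (2). If $G\ne1$, Lemma \ref{frattini} gives $G=PH$ with $P$ a
normal $p$-subgroup and $H$ a proper subgroup. Write $g=yh$ accordingly, cover
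$(H,h)$ by a tower ending in $G_{r-1}$, and set $G_r=P\rtimes G_{r-1}$ and
$g_r=(y,g_{r-1})$.

For (2), let the $P_i$ be the Sylow subgroups of $M$, with $G_0$ acting by
conjugation. All the steps are in case (1) and $G_r=M\rtimes G_0$. We take
$g_r=(g,1)$ and $\psi(y,h)=yh$.\end{proof}

\section{Auxiliary Primes}

We need primes of norm at most $Z$ with given Frobenius, in fields whose degree
may be a small power of $Z$. This becomes possible once we forbid ramification
at a sparse set of primes.

\begin{proposition}\label{cheb} Let $S_0$ be a finite set of places of $k$
containing the infinite ones, and let $B\ge1$. There exists $\delta>0$ such
that for all large $Z$ there is a set $\PP$, consisting of all but at most
$Z^{1/2}$ of the primes $\q\notin S_0$ with $\N\q\le Z$, which has the
following property.

Let $S$ be the union of $S_0$ and of at most $B$ elements of $\PP$. Let
$\Omega\subset\Omega'$ be Galois extensions of $k$ unramified outside $S$, with
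$[\Omega:k]\le B$, and with $\Omega'/\Omega$ abelian of exponent at most $B$
and of degree at most $Z^\delta$. Then every element of $\Gal(\Omega'/\Omega)$
is the Frobenius of a prime of $\Omega$ lying above a prime of
$\PP\setminus S$ which splits completely in $\Omega$.
\end{proposition}

\begin{proof} All constants depend only on $k$, $S_0$ and $B$.

\smallskip
{\it Construction of $\PP$.} Consider the characters $\theta=\Ind_F^k\chi$ of
$\Gamma$, where $[F:k]\le B$ and $\chi$ is a linear character of order at most
$B^2$. Let $R(\theta)$ be the set of primes outside $S_0$ at which $\theta$ is
ramified. We say that $\theta$ is \emph{new} if $R(\theta)$ consists of at most
$B$ primes, all of norm at most $Z$, and if every irreducible constituent of
$\theta$ is ramified at some prime outside $S_0$. Let $\theta(\q)$ be the value
of $\theta$ at a Frobenius of $\q$ if $\q\notin S_0\cup R(\theta)$, and $0$
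otherwise. We extend this function multiplicatively to squarefree ideals. A new
character is \emph{bad} if
$$\Bigl|\sum_{\N\q\le Z}\theta(\q)\Bigr|>Z^{1-2\delta}\;.$$
Let $\theta_1,\dots,\theta_h$ be a maximal family of bad characters for which
the sets $R(\theta_j)$ are pairwise disjoint.

For $i\ne j$, the characters $\theta_i$ and $\theta_j$ have no common
constituent. By Mackey's formula $\theta_i\ov{\theta_j}$ is therefore a sum of
characters induced from nontrivial linear characters. Hence
$L(s,\theta_i\ov{\theta_j})$ is a product of entire Hecke $L$-functions, of
bounded degree and of conductor $Z^{O(1)}$. The series
$\prod_\q(1+\theta_i(\q)\ov{\theta_j(\q)}\N\q^{-s})$ is the product of this
$L$-function by a function which is holomorphic and bounded for
$\Re(s)\ge3/4$. Mellin inversion and the convexity bound on $\Re(s)=3/4$ give a
constant $C$, independent of $\delta$, such that
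$$\sum_{\gn\text{ squarefree}}\theta_i(\gn)\ov{\theta_j(\gn)}\,e^{-\N\gn/Y}
\ll Y^{3/4}Z^C\qquad(Y\ge2)\;.$$
For $i=j$ the same sum is trivially $O(Y(\log Y)^{B^2})$.

Choose an integer $t\ge4C+4$, and set $Y=Z^t$ and $\delta=1/(16t)$. Let
$\mathcal A$ be the set of products of $t$ distinct primes of norm at most $Z$.
Since
$$\Bigl(\sum_{\N\q\le Z}\theta_j(\q)\Bigr)^t
=t!\sum_{\gn\in\mathcal A}\theta_j(\gn)+O(Z^{t-1})\;,$$
there are complex numbers $\xi_j$ of modulus $1$ such that
$\sum_{\gn\in\mathcal A}\sum_j\xi_j\theta_j(\gn)\gg hYZ^{-1/8}$. By the
Cauchy--Schwarz inequality,
$$h^2Y^2Z^{-1/4}\ll Y\bigl(hY(\log Y)^{B^2}+h^2YZ^{-1}\bigr)\;,$$
so $h\ll Z^{1/4}(\log Z)^{B^2}$. We obtain $\PP$ by removing the primes of all
the $R(\theta_j)$. By maximality, a new character with $R(\theta)\subset\PP$ is
not bad.

\smallskip
{\it Counting primes.} Let $\Omega_0$ and $\Omega_0'$ be the maximal
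subextensions of $\Omega/k$ and $\Omega'/k$ unramified outside $S_0$. Then
$\Omega\cap\Omega_0'=\Omega_0$, so $\Omega_0'/\Omega_0$ is abelian of exponent
at most $B$. By Hermite's theorem, both fields belong to a finite list which is
independent of $Z$.

For $k\subset F\subset\Omega$ and a linear character $\chi$ of
$\Gal(\Omega'/F)$, let $\pi(\chi)$ be the sum of the $(\Ind_F^k\chi)(\q)$ over
the primes $\q\notin S$ with $\N\q\le Z$. If $\chi$ is nontrivial on
$\Gal(\Omega'/F\Omega_0')$, then $\Ind_F^k\chi$ is new by Frobenius
reciprocity, so
\begin{equation}\label{small}\pi(\chi)\ll Z^{1-2\delta}\;.\end{equation}
This applies to all the characters of $\Gal(\Omega'/\Omega)$ except the $O(1)$
restrictions $\chi$ of characters $\chi_0$ of $\Gal(\Omega_0'/\Omega_0)$.

For these we use the lemma of Aramata and Brauer \cite{Bra}: the regular
character of a finite group minus the trivial character is a rational
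combination of characters induced from nontrivial linear characters of cyclic
subgroups. Apply it to $\Gal(\Omega/\Omega_0)$ and multiply by $\chi_0$. We see
that $\pi(\chi)-\pi(\chi_0)$ is a bounded combination of sums
$\pi(\chi_0|_F\,\chi_1)$, where $\Omega_0\subset F\subset\Omega$ and $\chi_1$
is a nontrivial linear character of $\Gal(\Omega/F)$. Since
$\Gal(\Omega'/F\Omega_0')$ maps onto $\Gal(\Omega/F)$, these sums satisfy
(\ref{small}). By the prime ideal theorem, $\pi(\chi_0)\sim Z/\log Z$ if
$\chi=1$, and $\pi(\chi_0)=o(Z/\log Z)$ otherwise.

Consider the primes of $\Omega$ of norm at most $Z$ lying above completely
split primes outside $S$. By orthogonality of characters, the number of those
which have a given Frobenius is
$$\frac{1+o(1)}{[\Omega':\Omega]}\,\frac{Z}{\log Z}+O(Z^{1-2\delta})
\ge\frac{Z^{1-\delta}}{2\log Z}\;,$$
and at most $BZ^{1/2}$ of them lie above a prime outside $\PP$.\end{proof}

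\section{Shrinking and Lifting}\label{secshrink}

In Sections \ref{secshrink} to \ref{seccocycles} we use the following notation.
We fix a prime $p$, a power $e>1$ of $p$, and a finite Galois extension $K/k$
containing $\mu_e$, with group $\Delta$. We let $S$ be a finite set of places
of $k$ containing those which divide $p\infty$ or ramify in $K$, and we let
$\PP$ be any set of primes of $k$. For a finite set $S'\supset S$, we denote by
$K_{S'}$ the maximal abelian extension of $K$ of exponent dividing $p$ which is
unramified outside $S'$.

\begin{definition}\begin{enumerate}
\item A \emph{$B$-enlargement} of $S$ is the union of $S$ and of at most $B$
elements of $\PP$.
\item We say that $(K,S)$ is \emph{$B$-supplied} if the following holds for
every $B$-enlargement $S'$ and every Galois extension $\Omega/k$ unramified
outside $S'$ with $K\subset\Omega$ and $[\Omega:K]\le B$. Each element of
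$\Gal(\Omega K_{S'}/\Omega)$ is the Frobenius of a prime of $\Omega$ lying
above a prime of $\PP\setminus S'$ which splits completely in $\Omega$.
\item A \emph{$\Delta$-group} is a finite group of exponent dividing $e$ on
which $\Delta$ acts.
\end{enumerate}\end{definition}

A cocycle $c\in Z^1(\Gamma,P)$ with values in a $\Delta$-group is the same as a
homomorphism $\ga\mapsto(c(\ga),\ga|_K)$ to $P\rtimes\Delta$. We denote by
$K(c)$ the field cut out by this homomorphism, and by $c_v$ the restriction of
$c$ to $\Gamma_v$. If $v$ splits completely in $K$, then $c_v$ is a
homomorphism. Abelian groups of coefficients will often be written additively,
and we set $A^*=\Hom(A,\ov k^*)$. We fix a primitive $p$th root of unity, so
that when $pA=0$ we have a pairing $\langle\ ,\ \rangle:A\times A^*\to\F_p$.

\begin{definition} For $y\in P$ and $1\le i\le m$, let $\iota_i(y)$ be the map
$x\mapsto y^{x_i}$ from $\{0,1\}^m$ to $P$. We denote by $P^{[m]}$ the group
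generated by these maps under pointwise multiplication, and by
$\pi_x:P^{[m]}\to P$ the evaluation at $x$.\end{definition}

This is a variant of the cube groups of Host and Kra. It is a $\Delta$-group,
the maps $\iota_i$ and $\pi_x$ are equivariant homomorphisms, and
$\pi_x\iota_i$ is the identity if $x_i=1$ and is trivial if $x_i=0$.

\begin{lemma}\label{shrink} Let $A$ be an elementary abelian subgroup of a
$\Delta$-group $P$, and set $D=2p|P|^3|\Delta|$. Let $m$ be arbitrary, and let
$(a_j,y_j,\sigma_j)$ be a finite family of elements of
$P^{[m]}\times P^{[m]}\times\Delta$, where the $a_j$ take their values in $A$.
There exists $x\in\{0,1\}^m$ with at most $D$ zero coordinates such that
$$\sum_{j,\ y_j(x)=y,\ \sigma_j=\sigma}a_j(x)=0
\qquad\text{for all }(y,\sigma)\in P\times\Delta\;.$$
\end{lemma}

\begin{proof} Let $w=\prod_h\iota_{i_h}(z_h)\in P^{[m]}$. In the group algebra
$\F_p[P]$ we have
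$$w(x)=\prod_h\bigl(1+x_{i_h}(z_h-1)\bigr)\;,$$
and the $|P|$th power of the augmentation ideal is zero. Thus for any function
$f:P\to\F_p$, the function $x\mapsto f(w(x))$ is a polynomial of degree less
than $|P|$.

It follows that the coordinates of the sums in the statement are polynomials
$f_\nu$ of degree at most $2|P|$. There are at most $|P|^2|\Delta|$ of them,
and they vanish at $x=0$ because the $a_j$ do. The polynomial
$\prod_\nu(1-f_\nu^{p-1})$ therefore has degree at most $D$ and is not
identically zero on $\{0,1\}^m$. Write it as a multilinear polynomial in the
variables $1-x_i$, and choose a monomial with nonzero coefficient whose support
is minimal. Let $x_i=0$ on this support and $x_i=1$ elsewhere. The polynomial
is nonzero at $x$, so all the $f_\nu$ vanish there.\end{proof}

Now let $A$ be a central elementary abelian subgroup of $P$, stable under
$\Delta$. For a finite set $S'\supset S$, we denote by $Z^1(S',A^*)$ the finite
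$\F_p$-vector space of cocycles $\Gamma\to A^*$ which are unramified outside
$S'$. The following is a form of Poitou--Tate duality.

\begin{lemma}\label{lift} Let $\ov c\in Z^1(\Gamma,P/A)$, and for every $v$ let
$l_v\in Z^1(\Gamma_v,P)$ be a lift of $\ov c_v$, unramified for $v\notin S'$.
One can attach to these data a linear form $\lambda$ on $Z^1(S',A^*)$ with the
following properties.
\begin{enumerate}
\item If the data are the images of data for $(\wt P,\wt A)$ under an
equivariant homomorphism $\pi:\wt P\to P$ with $\pi(\wt A)\subset A$, then
$\lambda(f)=\wt\lambda(\pi^*f)$.
\item Let $T'$ be a finite set of primes disjoint from $S'$, and assume that
$\lambda(f)=0$ whenever the class of $f$ is trivial at every $v\in T'$. Then
$\ov c$ lifts to a cocycle $c\in Z^1(\Gamma,P)$, unramified outside
$S'\cup T'$, such that $c_v$ is cohomologous to $l_v$ for $v\in S'$.
\end{enumerate}\end{lemma}

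\begin{proof} Lift $\ov c$ to a cochain $c_0:\Gamma\to P$, and let
$\omega(\ga,\ga')=c_0(\ga)\cdot\ga c_0(\ga')\cdot c_0(\ga\ga')^{-1}$, which is a
$2$-cocycle with values in $A$. On $\Gamma_v$ we have $c_0=b_vl_v$, where $b_v$
is a cochain with values in $A$ and $db_v=\omega$. Since
$H^3(\Gamma,\ov k^*)=0$, we can write $\omega\cup f=d\eta$, and we set
$$\lambda(f)=\sum_v\operatorname{inv}_v(b_v\cup f-\eta)\;.$$
Almost all the terms vanish, since they come from unramified cocycles with unit
values. By the reciprocity law the sum is independent of $\eta$. It is additive
in $f$, so it takes its values in $\frac1p\Z/\Z=\F_p$. Replacing $c_0$ by
$bc_0$ replaces $b_v$ by $b_v+b$ and $\eta$ by $\eta+b\cup f$, so the sum is
also independent of $c_0$. Property (1) is now clear.

For (2), set $L_v=0$ for $v\in S'$, $L_v=H^1(k_v,A)$ for $v\in T'$, and let
$L_v$ be the group of unramified classes otherwise. The hypothesis says that
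$\lambda$ vanishes on the dual Selmer group $W\subset H^1(k,A^*)$ defined by
the annihilators of the $L_v$. This group contains the group $\Sha^1(k,A^*)$ of
locally trivial classes. On that subgroup, $\lambda$ is by definition the
pairing with $[\omega]\in\Sha^2(k,A)$ in the perfect duality of Poitou and Tate
(see \cite{Mil}, I.4). Hence $[\omega]=0$, and we may take for $c_0$ a cocycle.

Then the $b_v$ are cocycles and
$\lambda(f)=\sum_v\operatorname{inv}_v(b_v\cup f)$. By the Poitou--Tate exact
sequence
$$H^1(k,A)\longrightarrow\bigoplus_vH^1(k_v,A)/L_v\longrightarrow
\Hom(W,\F_p)\;,$$
there is a global cocycle $b$ such that the class of $b_v-b$ lies in $L_v$ for
all $v$. We take $c=b^{-1}c_0$.\end{proof}

\section{Kummer Theory}

Lemma \ref{lift} gives no control over the Frobenius at the primes of $T'$,
and this could obstruct the next lifting. We will correct it by means of the
following lemma, where $\Art$ denotes the Artin map of $K$.

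\begin{lemma}\label{kummer} Let $S'$ be a $B_0$-enlargement of $S$, and let
$\Omega/k$ be Galois and unramified outside $S'$, with $K\subset\Omega$ and
$[\Omega:K]\le B_0$. Assume that $(K,S)$ is $(B_0+p^{|\Delta|+1})$-supplied.
Let $u$ be an id\`ele of $K$ whose components are units above $S'\setminus S$
and are equal to $1$ elsewhere, and assume that $\Art(u)$ is trivial on
$K_{S'}\cap\Omega$.

Then there exist $z\in K^*$ and $p+1$ primes $\gQ$ of $K$, lying above distinct
primes of $\PP\setminus S'$ which split completely in $\Omega$, such that:
\begin{enumerate}
\item $z\in u_w{K_w^*}^p$ for every place $w$ above $S'$;
\item the ideal $(z)$ is the product of these primes and of a $p$th power;
\item $z$ is a $p$th power in $K_{\sigma\gQ}$ for each of these primes $\gQ$
and each $\sigma\in\Delta\setminus\{1\}$.
\end{enumerate}\end{lemma}

\begin{proof} We will choose a sequence of primes $\gQ_1,\gQ_2,\dots$ of $K$,
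lying above distinct primes of $\PP\setminus S'$ which split completely in
$\Omega$, all with Frobenius $\Art(u)^{-1}$ in $K_{S'}$. The norm group of
$K_{S'}$ is generated by $K^*$, the $p$th powers of id\`eles, and the unit
id\`eles supported outside $S'$. It contains the product of $u$ and of a
uniformizer at $\gQ_j$. Hence there exists $\alpha_j\in K^*$ satisfying (1),
whose ideal is $\gQ_j$ times a $p$th power.

For a function $f:\Delta\setminus\{1\}\to\mu_p$ we set
$f^*(\sigma)=\sigma(f(\sigma^{-1}))$, so that $f^{**}=f$. Using the $p$th power
residue symbol, we define such functions by
$$[i,j](\sigma)=\left(\frac{\alpha_i}{\sigma\gQ_j}\right)
=\sigma\left(\frac{\sigma^{-1}\alpha_i}{\gQ_j}\right)\;.$$
The $\alpha_i$ are local $p$th powers above $S$, so the Hilbert symbol of
$\alpha_i$ and $\sigma\alpha_j$ is trivial except perhaps at $\gQ_i$ and
$\sigma\gQ_j$. The product formula thus gives $[j,i]=[i,j]^*$. In particular
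$s_i=[i,i]$ satisfies $s_i^*=s_i$.

We claim that $s_i=tt^*$ for some function $t$. If $p$ is odd we take
$t=s_i^{(p+1)/2}$. If $p=2$, it suffices to show that $s_i(\sigma)=1$ when
$\sigma$ has order $2$. Indeed, we can then let $t$ agree with $s_i$ on one
element of each pair $\{\sigma,\sigma^{-1}\}$, and be $1$ elsewhere.

So let $\sigma$ have order $2$, with fixed field $F$. Let $\rho$ be the real
$2$-dimensional representation of $\Gal(\ov k/F)$ induced from the quadratic
character of $\alpha_i$, and consider its Stiefel--Whitney class
$w_2(\rho)\in\operatorname{Br}(F)[2]$. At a place of $F$ which does not split
in $K$ this class vanishes: above $S$, the representation $\rho$ is the sum of
the trivial character and another one, and outside $S$ it is unramified. At a
split place the class is the Hilbert symbol $(\alpha_i,\sigma\alpha_i)$, which
is trivial except perhaps below $\gQ_i$, where it equals $s_i(\sigma)$. The
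reciprocity law in $F$ proves the claim. For each value $s$ which occurs we fix
a function $t_s$ with $s=t_st_s^*$.

We now describe the choice of $\gQ_j$, assuming that no value occurs more than
$p$ times among $s_1,\dots,s_{j-1}$. For $i<j$ and $s=s_i$ we require that
$$[i,j]=\begin{cases}
t_s^{-1}&\text{if $i$ is the last index less than $j$ with value $s$,}\\
(t_s^*)^{-1}&\text{if $s$ has occurred $p$ times, first at the index $i$,}\\
1&\text{otherwise.}\end{cases}$$
This prescribes the Frobenius of $\gQ_j$ in the fields
$K(\sqrt[p]{\sigma^{-1}\alpha_i})$. Outside $S'$, such a field is ramified
exactly at $\sigma^{-1}\gQ_i$, and these primes are distinct. The fields are
therefore independent over $\Omega K_{S'}$, and they lie in $K_{S''}$, where
$S''$ is the union of $S'$ and of the primes already used. By the hypothesis on
$u$, some element of $\Gal(\Omega K_{S'}/\Omega)$ restricts to $\Art(u)^{-1}$.
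Hence some element of $\Gal(\Omega K_{S''}/\Omega)$ meets all our requirements,
and $\gQ_j$ exists since $(K,S)$ is sufficiently supplied.

After at most $p^{|\Delta|+1}$ steps, some value $s$ has occurred at $p+1$
indices $i_0<\dots<i_p$. Reading the subscripts modulo $p+1$, we have
$[i_h,i_{h+1}]=t_s^{-1}$ and $[i_{h+1},i_h]=(t_s^*)^{-1}$, and the symbols of
the other pairs of distinct indices are trivial. Set
$z=\prod_h\alpha_{i_h}$. Its symbol at $\sigma\gQ_{i_h}$ is
$s(\sigma)t_s(\sigma)^{-1}t_s^*(\sigma)^{-1}=1$, which gives (3). Property (2)
is clear, and (1) holds because $p+1\equiv1\pmod p$.\end{proof}

\section{Construction of the Cocycles}\label{seccocycles}

The essential point of the next theorem is that $B$ does not depend on $S$.

\begin{theorem}\label{cocycles} Let $P$ be a $\Delta$-group and let $\eps>0$.
There exists $B$, depending only on $e$, $\eps$, $\Delta$ and the
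$\Delta$-group $P$, with the following property. If $(K,S)$ is $B$-supplied,
then for any cocycles $\xi_v\in Z^1(\Gamma_v,P)$, $v\in S$, there exist
$c\in Z^1(\Gamma,P)$ and $T\subset\PP\setminus S$ with $|T|\le B$ such that:
\begin{enumerate}
\item[(a)] for $v\in S$, the cocycle $c_v$ is cohomologous to $\xi_v$, except
at a set of at most $\eps|S|+B$ places, where it is cohomologous to $1$;
\item[(b)] $c$ is unramified outside $S\cup T$, and the primes of $T$ split
completely in $K$;
\item[(c)] for $v\in T$, the image of $c_v$ is cyclic.
\end{enumerate}\end{theorem}

\begin{proof} We call such a cocycle a \emph{solution}. Set $P_{(1)}=P$ and
$P_{(\nu+1)}=[P_{(\nu)},P]P_{(\nu)}^p$. We prove the theorem for all $\eps$ and
all $P$ with $P_{(\nu+1)}=1$ by induction on $\nu$, the case $\nu=0$ being
trivial. In this proof, ``bounded'' means bounded in terms of $e$, $\eps$,
$\Delta$ and $P$. Only enlargements of bounded size and fields $\Omega$ of
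bounded degree will occur, and we take $B$ larger than all these bounds.

The group $A=P_{(\nu)}$ is central and elementary abelian; let $e_1,\dots,e_b$
be a basis. We say that $c$ is a \emph{weak solution} if it satisfies (a), (b),
and
\begin{enumerate}
\item[(c$'$)] for $v\in T$ we have $c_v=\kappa_v\beta_v$, where
$\kappa_v:\Gamma_v\to P$ is a homomorphism with cyclic image and
$\beta_v:\Gamma_v\to A$ is an unramified homomorphism.
\end{enumerate}
We first construct weak solutions for all $\eps$ and all $P$ with
$P_{(\nu+1)}=1$, and then solutions.

Both steps use the following notation. Let $D$ be as in Lemma \ref{shrink}, let
$m=\lceil2D/\eps\rceil$, and set $\wt P=P^{[m]}$ and $\wt A=\wt P_{(\nu)}$.
Since $\wt P$ is a subgroup of a power of $P$, we have $\wt P_{(\nu+1)}=1$, and
the elements of $\wt A$ take their values in $A$. Divide $S$ into $m$ blocks of
size at most $|S|/m+1$, and set $\wt\xi_v=\iota_i\xi_v$ for $v$ in the $i$th
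block. If $x$ has at most $D$ zero coordinates, then $\pi_x\wt\xi_v=\xi_v$
except at a set of at most $\eps|S|/2+D$ places, where $\pi_x\wt\xi_v=1$. Thus
$\pi_x$ transforms condition (a) for $(\wt P,\wt\xi_v,\eps/2)$ into condition
(a) for $(P,\xi_v,\eps)$.

\smallskip
{\it Step 1: weak solutions.} By induction there is a solution $\wt c$ for
$\wt P/\wt A$, the images of the $\wt\xi_v$, and $\eps/2$. Let $T$ be its set
of auxiliary primes, and set $S'=S\cup T$. We lift each $\wt c_v$ to a cocycle
$\wt l_v$ with values in $\wt P$ as follows.
\begin{itemize}
\item For $v\in S$, we take $\wt l_v$ cohomologous to $\wt\xi_v$ or to $1$, in
accordance with (a).
\item For $v\in T$, we take a lift with cyclic image. This is possible since
$v\nmid p$ and $\mu_e\subset k_v$, so that the maximal abelian quotient of
$\Gamma_v$ of exponent $e$ is $(\Z/e\Z)^2$.
\item For $v\notin S'$, we take an unramified lift.
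\end{itemize}
Let $\wt\lambda$ be the linear form of Lemma \ref{lift}. The forms
$f\mapsto\langle a,f(\ga)\rangle$ separate the points of $Z^1(S',\wt A^*)$, so
we can write
$$\wt\lambda(f)=\sum_j\langle a_j,f(\ga_j)\rangle\;,\qquad
a_j\in\wt A,\quad\ga_j\in\Gamma\;.$$
Let $y_j\in\wt P$ be a lift of $\wt c(\ga_j)$, and let $x$ be given by Lemma
\ref{shrink} for the family $(a_j,y_j,\ga_j|_K)$. Set $\ov c=\pi_x\wt c$,
$l_v=\pi_x\wt l_v$ and $\Omega=K(\ov c)$. The linear form attached to $\ov c$
and the $l_v$ is
$$\lambda(f)=\sum_j\langle a_j(x),f(\ga_j)\rangle\;.$$
If $f$ factors through $\Gal(\Omega/k)$, then $f(\ga_j)$ depends only on
$(y_j(x),\ga_j|_K)$, so $\lambda(f)=0$ by the choice of $x$.

Set $V=\Gal(\Omega K_{S'}/\Omega)$. A cocycle $f\in Z^1(S',A^*)$ restricts to a
homomorphism $V\to A^*$, which is zero if and only if $f$ factors through
$\Gal(\Omega/k)$. Hence $\lambda$ comes from a linear form on $\Hom(V,A^*)$.
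This means that there are $\rho_1,\dots,\rho_b\in V$ such that
$$\lambda(f)=\sum_{i=1}^b\langle e_i,f(\rho_i)\rangle\;.$$
Represent each $\rho_i$ by a prime of $\Omega$ lying above a completely split
prime of $\PP\setminus S'$, and let $T'$ be the set of these primes of $k$. If
the class of $f$ is trivial on $T'$, then all the $f(\rho_i)$ vanish. Lemma
\ref{lift} therefore gives a lift $c$ of $\ov c$ satisfying (a) and (b) for the
set $T\cup T'$.

For $v\in T$ the image of $c_v$ is cyclic. For $v\in T'$, the map $c_v$ is a
homomorphism to $A$. It factors through a quotient $(\Z/p\Z)^2$ in which
inertia has order $p$, so it satisfies (c$'$). Thus $c$ is a weak solution.

\smallskip
{\it Step 2: solutions.} Let now $\wt c$ be a weak solution for
$(\wt P,\wt\xi_v,\eps/2)$, with set of auxiliary primes $T$, and write
$\wt c_v=\wt\kappa_v\wt\beta_v$ for $v\in T$. Let $w(v)$ be the place of $K$
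determined by $\Gamma_v$, and let $\eta_v$ be a unit of $K_{w(v)}=k_v$ which is
not a $p$th power. We denote by $\chi_z$ the Kummer character of an element
$z$, with values in $\F_p$. Then $\wt\beta_v=\chi_{\eta_v}a_v$ for some
$a_v\in\wt A$. Let $\tau_v\in\Gamma_v$ be a lift of the local Artin symbol of
$\eta_v$.

Let $x$ be given by Lemma \ref{shrink} for the family
$(a_v,\wt c(\tau_v),1)_{v\in T}$. Then $c=\pi_x\wt c$ is a weak solution for
$P$, with $\beta_v=\chi_{\eta_v}a_v(x)$. Set $\Omega=K(c)$. Since $c$ embeds
$\Gal(\Omega/K)$ in $P$, the choice of $x$ gives
\begin{equation}\label{orth}
\sum_{v\in T}f(\tau_v)a_v(x)=0\qquad\text{for all }
f\in\Hom(\Gal(\Omega/K),\F_p)\;.
\end{equation}
Write $a_v(x)=\sum_in_{v,i}e_i$. Let $u_i$ be the id\`ele with component
$\eta_v^{-n_{v,i}}$ at $w(v)$ for $v\in T$, and $1$ elsewhere. By (\ref{orth}),
$\Art(u_i)$ is trivial on the maximal elementary abelian subextension of
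$\Omega/K$.

For $i=1,\dots,b$ in turn, we apply Lemma \ref{kummer} to $u_i$, obtaining an
element $z_i$ and a set $T_i$ of $p+1$ primes of $k$. At the $i$th stage we use
the set $S\cup T\cup T_1\cup\dots\cup T_{i-1}$ and the field $\Omega E_i$,
where $E_i$ is generated over $K$ by the $p$th roots of all the conjugates of
$z_1,\dots,z_{i-1}$. Let us check the hypothesis on $u_i$. The extension
$E_i/K$ is elementary abelian, so $\Gal(\Omega E_i/K)$ is the direct product of
$\Gal(\Omega/K)$ and of an elementary abelian group. The maximal elementary
abelian subextension of $\Omega E_i/K$ is thus the compositum of $E_i$ and of
that of $\Omega/K$. Moreover $E_i/K$ is unramified above $T$, so $\Art(u_i)$ is
trivial on $E_i$, as required.

Let $\beta\in Z^1(\Gamma,A)$ represent the corestriction from $K$ to $k$ of
$\sum_i\chi_{z_i}e_i$. Its class at $v$ is the sum of the local corestrictions
from the places above $v$. This class is zero for $v\in S$, is equal to
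$-\beta_v$ for $v\in T$, and is unramified outside $S\cup T\cup\bigcup_iT_i$.

Finally let $v\in T_i$. For $j\ne i$ the element $z_j$ is a local $p$th power
at every place above $v$: for $j<i$ because $v$ splits in $E_i$, and for $j>i$
by Lemma \ref{kummer} (1). By Lemma \ref{kummer} (3), the same is true of $z_i$
at all these places but one. Hence $\beta$ has cyclic image on $\Gamma_v$,
while $c_v=1$ since $v$ splits in $\Omega$. It follows that $\beta c$ is a
solution, with set of auxiliary primes $T\cup\bigcup_iT_i$.\end{proof}

\section{Final Form of the Lower Bound}

Theorem \ref{cocycles} will handle the steps in cases (1) and (2). In case (3)
we need no bound for a class group, because its contribution can be discarded
in the quotient of the orders of two Selmer groups.

\begin{lemma}\label{selmer} Let $H$ be a finite group acting on a finite abelian
$p$-group $A$, with $A/pA$ irreducible, and let $S_0$ be a finite set of places
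containing those above $p\infty$. There exists $t=t(k,S_0,H,A)$ with the
following property.

Let $\varphi:\Gamma\to H$ be surjective. Let $S\supset S_0$ be a finite set
such that $p\nmid|\varphi(I_v)|$ for $v\notin S$, and assume that
$S\setminus S_0$ contains $t$ primes $v$ for which $\Gamma_v$ acts trivially on
$A^*$. Then there exists $c\in Z^1(\Gamma,A)$, whose class is trivial on $I_v$
for all $v\notin S$, such that $(c,\varphi):\Gamma\to A\rtimes H$ is
surjective.\end{lemma}

\begin{proof} For $V=A$ or $pA$, let $\Sel(V)\subset H^1(k,V)$ be the group of
classes which are trivial on $I_v$ for $v\notin S$. Let $\Sel'(V^*)$ be the
group of classes in $H^1(k,V^*)$ which satisfy the same condition and are
trivial on $\Gamma_v$ for $v\in S$. For finite $v\nmid p$, the unramified
classes of $V$ and of $V^*$ are exact annihilators of each other, and
$|H^1(k_v,V)|=|H^0(k_v,V)||H^0(k_v,V^*)|$. The Greenberg--Wiles formula (see
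\cite{NSW}, 8.7.9) thus gives
$$\frac{|\Sel(V)|}{|\Sel'(V^*)|}
=\frac{|H^0(k,V)|}{|H^0(k,V^*)|}\prod_{v\in S}\frac{|H^1(k_v,V)|}{|H^0(k_v,V)|}
\asymp\prod_{v\in S\setminus S_0}|H^0(k_v,V^*)|\;,$$
where the implied constants depend only on $k$, $S_0$ and $|A|$.

Since $pA$ is a quotient of $A$, the module $(pA)^*$ embeds in $A^*$. It
follows that $|\Sel'((pA)^*)|\le|A||\Sel'(A^*)|$, and that each factor on the
right is at least as large for $A$ as for $pA$. At the $t$ given primes it is
$|A/pA|$ times as large. Therefore $|\Sel(A)|\gg p^t|\Sel(pA)|$.

For $v\notin S$, inertia acts through a group of order prime to $p$, so the map
$H^1(I_v,pA)\to H^1(I_v,A)$ induced by inclusion is injective. The kernel of
$\Sel(A)\to H^1(k,A/pA)$ thus comes from $\Sel(pA)$, and the image has
$\gg p^t$ elements. For large $t$ there is consequently a class
$[c]\in\Sel(A)$ whose reduction is not inflated from $H^1(H,A/pA)$. Then
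$c(\ker\varphi)$ is a submodule of $A$ which is not contained in $pA$. It maps
onto $A/pA$ by irreducibility, so it is equal to $A$.\end{proof}

\begin{proposition}\label{main} Consider an admissible tower. Let $S_0$ be the
set of places which divide $|G_r|\infty$ or ramify in $\varphi_0$, and let
$\eps>0$. There exists $C$ such that for every $n$, and for every $Z$ large
enough in terms of $n$, there is a set $\mathcal Q$ of $\gg Z/\log Z$ primes of
norm at most $Z$, disjoint from $S_0$, with the following property.

For each $\Sigma\subset\mathcal Q$ with $|\Sigma|=n$, the map $\varphi_0$ has a
surjective lift $\varphi:\Gamma\to G_r$ such that:
\begin{enumerate}
\item outside $S_0\cup\Sigma$, it is ramified at no more than $C$ primes, all
of norm at most $Z$;
\item $\varphi(I_v)$ is conjugate to $\langle g_r\rangle$ for all but at most
$\eps n+C$ primes $v\in\Sigma$.
\end{enumerate}\end{proposition}

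\begin{proof} Set $E=|G_r|$. It suffices to prove the result with $2r\eps$ in
place of $\eps$ in (2), and for $\eps\le1/(2E)$. The symbol $O(1)$ will denote
a quantity bounded in terms of $k$, the tower and $\eps$, but \emph{not} of
$n$. The sets of primes used below have at most $2n+O(1)$ elements, and the
fields $\Omega$ have degree $O(1)$. We choose $B$ larger than these bounds and
than $E$, and we let $\delta$ and $\PP$ be given by Proposition \ref{cheb}.

Let $K_0$ be the compositum of $k(\mu_E)$ and of the field cut out by
$\varphi_0$. We take for $\mathcal Q$ the set of primes of $\PP$ which split
completely in $K_0$. For $v\in\Sigma$, let $\theta_v:\Gamma_v\to\Z/E\Z$ be the
Kummer character of a uniformizer. It is surjective on $I_v$.

We construct by induction surjections $\varphi_i:\Gamma\to G_i$, each lifting
the previous one, together with sets $T_i\subset\PP$ and
$\Sigma_i\subset\Sigma$, such that:
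\begin{itemize}
\item $|T_i|=O(1)$ and $|\Sigma\setminus\Sigma_i|\le2i\eps n+O(1)$;
\item $\varphi_i$ is unramified outside $S_0\cup\Sigma\cup T_i$;
\item for $v\in\Sigma_i$, the map $\varphi_i$ is conjugate to
$g_i^{\theta_v}$ on $\Gamma_v$ if $i\le s$, and on $I_v$ if $i>s$.
\end{itemize}
For $i=0$ we take $T_0=\emptyset$ and $\Sigma_0=\Sigma$. For $i\ge1$, write
$P=P_i$, $p=p_i$ and $S^-=S_0\cup\Sigma\cup T_{i-1}$; we may assume that
$P\ne1$. Let $L$ be the compositum of $K_0$ and of the field cut out by
$\varphi_{i-1}$. The primes splitting completely in $L$ which we need below are
found one at a time, by Proposition \ref{cheb} with $\Omega=\Omega'=L$.

\smallskip
{\it Cases (1) and (2).} Set $K=K_0$ in case (1) and $K=L$ in case (2). Then
$\Gamma$ acts on $P$ through $\Delta=\Gal(K/k)$. Let $e$ be the $p$-part of
$E$, and let $B_1$ be the constant of Theorem \ref{cocycles}. There are only
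finitely many possibilities for $\Delta$ and its action, so $B_1=O(1)$. Set
$$W=\lfloor2(\eps|S^-|+B_1)\rfloor+1\le2\eps n+O(1)\;,$$
and let $S$ be the union of $S^-$ and of $W|P|$ further primes of $\PP$ which
split completely in $L$.

For any $B_1$-enlargement $S'$ of $S$, class field theory gives
$[K_{S'}:K]\ll_n|Cl(K)[p]|$. In case (1) the field $K$ is fixed. In case (2) it
is solvable over $k$, of bounded degree and of discriminant $Z^{O(n)}$, so
\Tor\ applies. In both cases
\begin{equation}\label{hyp}[K_{S'}:K]\le Z^\delta\end{equation}
for large $Z$, and hence $(K,S)$ is $B_1$-supplied by Proposition \ref{cheb}.

We now choose the local conditions. For $v\in\Sigma_{i-1}$, some conjugate of
$g_i^{\theta_v}$ lifts the restriction of $\varphi_{i-1}$ to $\Gamma_v$. We
write it as $(\xi_v,\varphi_{i-1})$, which defines $\xi_v$. At the other places
of $S^-$ we take $\xi_v=1$. To each $y\in P$ we assign $W$ of the primes of
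$S\setminus S^-$, and there we let $\xi_v$ be unramified and send Frobenius to
$y$.

Let $c$ and $T$ be given by Theorem \ref{cocycles}, and set
$\varphi_i=(c,\varphi_{i-1})$ and $T_i=T_{i-1}\cup T$. The number of exceptional
places is at most
$$\eps|S^-|+B_1+\eps W|P|<W\;,$$
and we obtain $\Sigma_i$ by removing them from $\Sigma_{i-1}$. The map
$\varphi_i$ is unramified on $S\setminus S^-$, including at the exceptional
places. Finally, the intersection of its image with $P$ meets every conjugacy
class of $P$, so it is equal to $P$, and $\varphi_i$ is surjective.

\smallskip
{\it Case (3).} Let $t=O(1)$ be given by Lemma \ref{selmer} for $H=G_{i-1}$ and
$A=P$. Let $T$ consist of $t$ primes of $\PP\setminus S^-$ which split
completely in $L$. The lemma applies to $S=(S^-\setminus\Sigma_{i-1})\cup T$
and gives a surjection $\varphi_i=(c,\varphi_{i-1})$. For $v\in\Sigma_{i-1}$,
this map is conjugate on $I_v$ to $(1,\varphi_{i-1})$, hence to
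$g_i^{\theta_v}$. We take $T_i=T_{i-1}\cup T$ and
$\Sigma_i=\Sigma_{i-1}$.\end{proof}

\noindent
{\bf Remark.} Inequality (\ref{hyp}) in case (2) is the only place where \Tor\
is used.

\begin{corollary}\label{count} Let $G\subset S_d$ be transitive, let $g\ne1$,
and assume that $(G,g)$ is covered by an admissible tower. For every $\eps>0$
and all large $X$, there are at least $X^{1/\ind(g)-\eps}$ distinct surjections
$\psi\varphi:\Gamma\to G$ with $D(\psi\varphi)\le X$, where $\varphi$ is a lift
of $\varphi_0$.\end{corollary}

\begin{proof} Apply Proposition \ref{main} with a small number $\eta$ in place
of $\eps$, and fix $n\ge C/\eta$. There are $\gg(Z/\log Z)^n$ sets $\Sigma$,
and each of them gives a surjection with
$$D(\psi\varphi)\ll Z^{n\ind(g)+d(\eta n+2C)}\le Z^{n(\ind(g)+3d\eta)}\;.$$
Outside $S_0$ this surjection is ramified at no more than $n+C$ primes, and
these include all but at most $2\eta n$ elements of $\Sigma$. It therefore
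arises from $\ll Z^{2\eta n}$ sets $\Sigma$, so we obtain
$\gg Z^{n(1-3\eta)}$ distinct surjections. Since $Z$ is any large real number
and $\eta$ is arbitrarily small, the corollary follows.\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}] The equivalence of (1) and (2) is the
result of \cite{Alb1} and \cite{KlWa} recalled in the introduction, and (3)
trivially implies (2). Assume (1), and let $g\in G$ have index $a(G)$. Each
field comes from a bounded number of surjections, so Proposition \ref{towers}
(1) and Corollary \ref{count} give $N(k,G,X)\gg X^{1/a(G)-\eps}$. Together with
(2) this proves (3).\end{proof}

\section{Special Cases: Unconditional Results}

\subsection{Case (1): Extensions with given Resolvent}

\begin{proof}[Proof of Theorem \ref{thB}] The lower bound follows from
Proposition \ref{towers} (2) and Corollary \ref{count}, applied to an element
$g\in M$ of index $a(M)$.

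The upper bound is standard. Let $S_0$ be the set of places which divide
$|G|\infty$ or ramify in $\varphi_0$. Let $\varphi\equiv\varphi_0\bmod M$, and
let $\gn$ be the product of the primes outside $S_0$ which ramify in $\varphi$.
Their inertia groups lie in $M$, so $\N\gn^{a(M)}\le D(\varphi)$.

Filter $M$ by normal subgroups of $G$ whose successive quotients $A$ are
elementary abelian and centralized by $M$. The $\Gamma$-modules $A$ depend only
on $\varphi_0$. At each stage, two lifts of the same homomorphism differ by a
cocycle with values in $A$, unramified outside $S_0$ and $\gn$. By class field
theory there are $\ll C^{\omega(\gn)}$ such cocycles for some constant $C$,
where $\omega(\gn)$ is the number of prime factors of $\gn$. Summing over $\gn$
gives $N(\varphi_0,M,X)\ll X^{1/a(M)}(\log X)^{O(1)}$.\end{proof}

\subsection{Cases (1) and (3): Abelian and Cyclic Sylow Subgroups}

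We denote by $O_\ell(G)$ the largest normal $\ell$-subgroup of $G$.

\begin{proposition}\label{special} Let $G$ be solvable and let $g\in G$ have
prime order $\ell$. Assume that $G$ has a normal subgroup $U$ of order prime to
$\ell$ such that:
\begin{enumerate}
\item the image of $g$ lies in $O_\ell(G/U)$;
\item for each prime $p$ dividing $|U|$, either the Sylow $p$-subgroups of $G$
are abelian, or those of $U$ are cyclic.
\end{enumerate}
Then $(G,g)$ is covered by an admissible tower whose steps are in cases (1) and
(3), and in which $g_r$ has order $\ell$.\end{proposition}

\begin{proof} We use induction on $|G|$. If $g\in O_\ell(G)$, Shafarevich's
theorem provides a surjection $\varphi_0:\Gamma\to G_0=G$, and we take
$G_1=O_\ell(G)\rtimes G$ and $g_1=(g,1)$.

Assume that $g\notin O_\ell(G)$. Then $U\not\subset\Phi(G)$, since otherwise
the preimage of $O_\ell(G/U)$ would be nilpotent. Let $P\subset U$ be the
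normal $p$-subgroup given by Lemma \ref{frattini}. By (2) it is abelian, and
either it is cyclic or $G$ acts on it through a group $Q$ of order prime to
$p$. In both cases $P$ is a sum of submodules $A$ with $A/pA$ irreducible.
Indeed, in the second case $P$ is a quotient of a sum of indecomposable
projective $\Z_p[Q]$-modules, and these are irreducible modulo $p$.

One of these submodules $A$ is not contained in $\Phi(G)$, so $G=AH$ for a
proper subgroup $H$. The index of $H$ is a power of $p\ne\ell$, so after
conjugating $H$ we may assume that $g\in H$. Since $H/(U\cap H)\simeq G/U$, the
pair $(H,g)$ satisfies the hypotheses with the subgroup $U\cap H$. We cover it
by a tower ending in $G_{r-1}$, and we add the step $G_r=A\rtimes G_{r-1}$ with
$g_r=(1,g_{r-1})$, which is in case (3).\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}] Let $g$ have index $a(G)$, and in
part (3) choose it in the Fitting subgroup. Taking a power does not increase
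the index, so we may assume that $g$ has prime order $\ell$. By Corollary
\ref{count}, it suffices to find a subgroup $U$ as in Proposition
\ref{special}.

For (1), let $U$ be the largest normal subgroup of order prime to $\ell$. Then
$O_\ell(G/U)$ is the Fitting subgroup of the solvable group $G/U$, so it
contains its centralizer. Since the Sylow $\ell$-subgroups are abelian, it is
the unique Sylow $\ell$-subgroup of $G/U$, and so contains the image of $g$.
For (2), let $U$ be the prime-to-$\ell$ part of the given cyclic subgroup;
again $G/U$ has a normal Sylow $\ell$-subgroup. For (3), we take
$U=1$.\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb1} B.~Alberts, {\it The weak form of Malle's conjecture and
solvable groups}, Res. Number Theory {\bf 6} (2020).

\bibitem{Alb2} B.~Alberts, {\it Statistics of the first Galois cohomology
group: a refinement of Malle's conjecture}, Algebra Number Theory {\bf 15}
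(2021), 2513--2569.

\bibitem{AlBu} B.~Alberts and A.~Bucur, {\it Counting number fields using
multiple Dirichlet series}, arXiv:2602.23619.

\bibitem{AGMST} B.~Alberts, H.~G.~Grundman, S.~Mandal, A.~Slamen and A.~Tucker,
{\it On the number of octic $D_8$ fields with bounded discriminant containing
${\mathbb Q}(i)$}, arXiv:2612.04705.

\bibitem{ALWW} B.~Alberts, R.~J.~Lemke Oliver, J.~Wang and M.~M.~Wood,
{\it Inductive methods for counting number fields}, arXiv:2501.18574.

\bibitem{AlOD} B.~Alberts and E.~O'Dorney, {\it Harmonic analysis and
statistics of the first Galois cohomology group}, Res. Math. Sci. {\bf 8}
(2021).

\bibitem{Bra} R.~Brauer, {\it On the zeta-functions of algebraic number
fields}, Amer. J. Math. {\bf 69} (1947), 243--250.

\bibitem{Cho} T.~Choudhary, {\it Twisted Malle's conjecture}, Int. J. Number
Theory {\bf 22} (2026).

\bibitem{CoMo} H.~Cohen and A.~Morra, {\it Counting cubic extensions with given
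quadratic resolvent}, J. Algebra {\bf 325} (2011), 461--478.

\bibitem{Dem} J.~L.~Demeio, {\it Solvable descent and the Grunwald problem for
solvable groups}, arXiv:2604.18099.

\bibitem{Hup} B.~Huppert, {\it Endliche Gruppen I}, Springer, 1967.

\bibitem{Klu} J.~Kl\"uners, {\it Asymptotics of number fields and the
Cohen--Lenstra heuristics}, J. Th\'eor. Nombres Bordeaux {\bf 18} (2006),
607--615.

\bibitem{KlMa} J.~Kl\"uners and G.~Malle, {\it Counting nilpotent Galois
extensions}, J. Reine Angew. Math. {\bf 572} (2004), 1--26.

\bibitem{KlWa} J.~Kl\"uners and J.~Wang, {\it $\ell$-torsion bounds for the
class group of number fields with an $\ell$-group as Galois group}, Proc. Amer.
Math. Soc. {\bf 150} (2022), 2793--2805.

\bibitem{KoPa} P.~Koymans and C.~Pagano, {\it On Malle's conjecture for
nilpotent groups}, Trans. Amer. Math. Soc. Ser. B {\bf 10} (2023), 310--354.

\bibitem{LeSm} R.~J.~Lemke Oliver and A.~Smith, {\it Faithful Artin induction
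and the Chebotarev density theorem}, arXiv:2405.08383.

\bibitem{Mal} G.~Malle, {\it On the distribution of Galois groups}, J. Number
Theory {\bf 92} (2002), 315--329.

\bibitem{Mil} J.~S.~Milne, {\it Arithmetic Duality Theorems}, second edition,
BookSurge, 2006.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, {\it Cohomology of
Number Fields}, second edition, Springer, 2008.

\bibitem{PTW} L.~B.~Pierce, C.~L.~Turnage-Butterbaugh and M.~M.~Wood, {\it An
effective Chebotarev density theorem for families of number fields, with an
application to $\ell$-torsion in class groups}, Invent. Math. {\bf 219} (2020),
701--778.

\bibitem{Wri} D.~J.~Wright, {\it Distribution of discriminants of abelian
extensions}, Proc. London Math. Soc. (3) {\bf 58} (1989), 17--50.

\end{thebibliography}

\end{document}
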